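\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CF}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\title{\bf Polygonal isolated singularities of diffusion equations with mixed reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We classify the isolated singularities of $-\Delta u+m|\nabla u|^q=f(u)$ in $\R^N$, without any assumption of symmetry or growth, when $f(u)=u^p$ with $\frac{2p}{p+1}<q<p$ and when $f(u)=e^u$ with $q>2$. A singularity is either of Riccati type, or it has a unique blow-up profile, given by a convex set circumscribed about the unit ball. In the plane, the sets which occur are exactly the disc and the circumscribed polygons, and the disc occurs only for radial solutions. In every dimension $N\geq2$, the upper estimate predicted by the eikonal equation is false.}

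\tableofcontents

\section{Introduction}

Three effects compete near an isolated singularity of a solution of
\begin{equation}\label{gen}
-\Delta u+g(|\nabla u|)=f(u),
\end{equation}
and one expects the singularity to be described by a balance between two of them. If $f$ and $g$ have the same sign, the two reaction terms may balance each other, and the limit equation is then of first order. For negative $f$ and $g$ this regime was studied in \cite{BGV} in the case of powers, and by Li and V\'eron \cite{LV} for $-\Delta u+e^u=m|\nabla u|^q$ in the plane. For $q>2$, the latter authors find that a positive solution is either H\"older continuous or equivalent to $q\ln\frac1{|x|}$, so that blow-up is isotropic.

In this paper we treat the case of positive $f$ and $g$, where isotropy turns out to be the exception. We consider $C^2$ solutions of
\begin{equation}\label{eq}
-\Delta u+m|\nabla u|^q=f(u)
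\end{equation}
in a punctured ball $B_{r_0}\setminus\{0\}\subset\R^N$, with $N\geq2$ and $m>0$, under one of the following assumptions:
\begin{itemize}
\item[(P)] $f(u)=u^p$, $p>1$, $\frac{2p}{p+1}<q<p$ and $u>0$ (the Chipot--Weissler equation \cite{CW,SZ});
\item[(E)] $f(u)=e^u$ and $q>2$ (the Chandrasekhar--Hamilton--Jacobi equation \cite{BV2,BV3}).
\end{itemize}
Two reduced equations are relevant in these ranges: the Riccati equation
\begin{equation}\label{ric}
-\Delta u+m|\nabla u|^q=0,
\end{equation}
and the eikonal equation
\begin{equation}\label{eik}
m|\nabla u|^q=f(u).
\end{equation}
Put $\gamma=\frac q{p-q}$ and $X=(m\gamma^q)^{\frac1{p-q}}$, and define $v>0$ by
\begin{equation}\label{defv}
u=Xv^{-\gamma}\ \text{ in case (P)},\qquad e^u=mq^qv^{-q}\ \text{ in case (E)}.
\end{equation}
Then \eqref{eik} becomes $|\nabla v|=1$, and its radial singular solution is $v=|x|$.

For the Chipot--Weissler equation, isolated singularities are described by Bidaut-V\'eron and V\'eron \cite{BV1} on both sides of the range (P): when $q>p$, and, using the estimates of \cite{PQS}, when $q<\frac{2p}{p+1}$ and $p<\frac{N+2}{N-2}$. In the range (P) they prove that $\min_{|x|=r}u\leq Cr^{-\gamma}$, and they state that every positive solution satisfies
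\begin{equation}\label{false}
u(x)\leq C|x|^{-\gamma}\quad\text{near }0,
\end{equation}
with $C$ depending on $u$ (Theorem 1.4-2 in the arXiv version of \cite{BV1}). In case (E) they obtain the following description of radial solutions.\medskip

\noindent{\bf Bidaut-V\'eron--V\'eron theorem} \cite[Theorem 5.1]{BV2} {\it Assume (E), and let $u$ be a radial solution of \eqref{eq} in $B_{r_0}\setminus\{0\}$. When $x\to0$, either $u$ has a finite limit or $|x|^qe^{u(x)}\to mq^q$.}\medskip

To our knowledge, no classification of non-radial solutions was known under (P) or (E). For a closed nonempty set $A\subset S^{N-1}$ we write
$$h_A(x)=\max_{\nu\in A}\nu\cdot x .$$
The convex set $\{h_A\leq1\}$ is circumscribed about the unit ball and touches it exactly along $A$. We also set $\beta=\frac{2-q}{q-1}$, $E(x)=|x|^{2-N}$ if $N\geq3$, and $E(x)=\ln\frac1{|x|}$ if $N=2$. Our first result holds in all dimensions.

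\begin{theorem}\label{T1}
Assume (P) or (E), and let $u$ be a solution of \eqref{eq} in $B_{r_0}\setminus\{0\}$. Then exactly one of the following holds.\smallskip

\noindent (i) Riccati type: $|\nabla u(x)|\leq C|x|^{-\frac1{q-1}}$ near $0$. If $q>2$, then $u$ has a H\"older continuous extension to $0$. If $\frac N{N-1}\leq q\leq2$, then $u$ extends as a $C^2$ solution. If $q<\frac N{N-1}$, then $u$ extends as a $C^2$ solution, or $u/E$ has a finite positive limit at $0$, or
$$\lim_{x\to0}|x|^\beta u(x)=\xi:=\frac1\beta\Big(\frac{\beta+2-N}m\Big)^{\frac1{q-1}}.$$

\noindent (ii) Eikonal type: there is a unique closed set $A\subset S^{N-1}$ such that
\begin{equation}\label{prof}
v(x)=h_A(x)+o(|x|)\quad\text{as }x\to0,
\end{equation}
and $0$ belongs to the convex hull $\conv A$.
\end{theorem}

We call $A$ the {\it contact set} of $u$. In case (P), \eqref{prof} gives $r^\gamma u(r\theta)\to Xh_A(\theta)^{-\gamma}\in[X,\infty]$ for every $\theta\in S^{N-1}$. In the plane we determine all the contact sets.

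\begin{theorem}\label{T2}
Assume (P) or (E), and let $N=2$.\smallskip

\noindent (i) If $u$ is of eikonal type, then either $u$ is radial and $A=S^1$, or $A$ is finite.\smallskip

\noindent (ii) Conversely, $S^1$ and every finite set $A\subset S^1$ with $0\in\conv A$ are contact sets of solutions of \eqref{eq} in some punctured disc.
\end{theorem}

Thus the rescaled level curves of any non-radial solution of eikonal type converge to a polygon circumscribed about a circle, and every such polygon occurs. This includes all triangles, and also the unbounded polygons with two parallel infinite sides, such as the strip. The same phenomena are present in higher dimensions.

\begin{theorem}\label{T3}
Assume (P) or (E), and let $N\geq2$.\smallskip

\noindent (i) There is a solution of \eqref{eq} in a punctured ball such that $v(x)=|x_N|+o(|x|)$. When $x\to0$ in the hyperplane $\{x_N=0\}$, it satisfies
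$$|x|^\gamma u(x)\to\infty\ \text{ in case (P)},\qquad |x|^qe^{u(x)}\to\infty\ \text{ in case (E)}.$$

\noindent (ii) There is a solution such that $v(x)=\max_i|x_i|+o(|x|)$.\smallskip

\noindent (iii) The contact sets of solutions are dense, for the Hausdorff distance, among the closed sets $A\subset S^{N-1}$ with $0\in\conv A$.
\end{theorem}

Assertion (i) is a counterexample to \eqref{false}, for all $N\geq2$, all $m>0$ and all exponents in (P). By Theorem \ref{T1}, a solution of eikonal type satisfies \eqref{false} if and only if $0$ is interior to $\conv A$. For $N\geq3$ we do not obtain the exact list of contact sets.

The proofs treat the singular point as a free boundary point of $v$. Section 2 shows that $v$ grows with slope almost $1$ along certain rays, with errors which are summable over dyadic scales. This yields the uniqueness of the profile. The main tool of Section 3 is a Hopf lemma at the singular point, by which an angular derivative of $v$ cannot be positive around a contact direction. In Section 4 we solve a Dirichlet problem in a small convex domain, and we adjust the domain so as to obtain prescribed contact directions.

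Several ideas come from other works. The gradient estimate refines the Bernstein and Keller--Osserman technique of \cite{Li,BV1}. The change of unknown in Lemma \ref{comp} is in the spirit of \cite{BCMR}, and Lemma \ref{growth} follows the nondegeneracy argument of \cite{Ca}. Counting nodal domains and using reflections goes back to \cite{CM,CMV}, and Lemma \ref{core} is an analogue of the convexity of planar dead cores \cite{FP}. Parameters are selected by a topological argument in \cite{Me}, in order to prescribe blow-up points. Entire $C^1$ solutions of the eikonal equation with one singular point are cones or affine functions \cite{CC}; nonsmooth solutions like $h_A$ are known to describe travelling fronts at infinity \cite{Ta,MRR}.

\section{A priori estimates}

From now on (P) or (E) is assumed. Since $\zeta\mapsto|\zeta|^q$ has a locally H\"older continuous gradient, solutions are of class $C^3$.

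\subsection{The gradient estimate}

It is essential that the next estimate involves $u$ at the point $x_0$ only, and that its first constant is almost sharp.

\begin{proposition}\label{bern}
There exist $C,\ell>0$ such that any solution of \eqref{eq} in $B_\rho(x_0)$, $\rho\leq1$, satisfies
\begin{equation}\label{b1}
|\nabla u(x_0)|\leq(1+\eta)\Big(\frac{f(u(x_0))}m\Big)^{\frac1q}+C\eta^{-\ell}\rho^{-\frac1{q-1}}\quad\text{for all }\eta\in(0,1].
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $u$ is a solution near the closed ball. Set
$$z=|\nabla u|^2,\qquad G=(1+\eta)^2(f/m)^{2/q},\qquad \CM=\Delta-mq|\nabla u|^{q-2}\nabla u\cdot\nabla .$$
Bochner's identity gives $\CM z\geq\frac2N(mz^{q/2}-f(u))^2-2f'(u)z$. Since $\CM u=-(q-1)mz^{q/2}-f(u)<0$ and $G'>0$, we also have $\CM(G(u))\leq G''(u)z$.

At a point where $z>G(u)$ there holds $mz^{q/2}-f(u)\geq\frac\eta2mz^{q/2}$ and $2f'(u)+G''(u)\leq Cz^\omega$. Here $\omega=\frac{q(p-1)}{2p}$ in case (P) and $\omega=\frac q2$ in case (E), and in both cases $\omega<q-1$. Hence
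\begin{equation}\label{b2}
\CM(z-G(u))\geq c\eta^2z^q\quad\text{wherever }\ z>\max\big\{G(u),\,C\eta^{-\frac2{q-1-\omega}}\big\}.
\end{equation}
For $\Lambda\geq1$ let $\psi=\Lambda\big(\rho/(\rho^2-|x-x_0|^2)\big)^{\frac2{q-1}}$. Then
$$\psi\geq\Lambda,\qquad|\nabla\psi|\leq C\psi(\psi/\Lambda)^{\frac{q-1}2},\qquad|\Delta\psi|\leq C\psi(\psi/\Lambda)^{q-1}.$$
If $z-G(u)-\psi$ is positive somewhere, it has a positive interior maximum. At that point $z>\psi$, and so $\CM(z-G(u))\leq\CM\psi\leq C\Lambda^{-\frac{q-1}2}z^q$. This contradicts \eqref{b2} if $\Lambda=C\eta^{-2\ell}$ with $C$ and $\ell$ large. Thus $z\leq G(u)+\psi$ at $x_0$, which implies \eqref{b1}.
\end{proof}

Let $k=\gamma+1$ in case (P) and $k=1$ in case (E), and put $\sigma=k(q-1)-1$. The lower bounds on $q$ in (P) and (E) mean exactly that $\sigma>0$. If \eqref{defv} is written $u=U(v)$, then $U'=-c_0v^{-k}$ for some $c_0>0$, and $f(U)=m|U'|^q$. Therefore \eqref{eq} is equivalent to
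$$\Delta v=mc_0^{q-1}v^{-1-\sigma}(1-|\nabla v|^q)+kv^{-1}|\nabla v|^2 .$$
A dilation $v\mapsto\lambda^{-1}v(\lambda\,\cdot)$ preserves \eqref{prof} and Lipschitz constants, and allows us to assume that
\begin{equation}\label{V}
\Delta v=F(v,|\nabla v|),\qquad F(t,s)=\frac{1-s^q}{t^{1+\sigma}}+\frac{ks^2}t .
\end{equation}
Inequality \eqref{b1} reads $|\nabla v|\leq1+\eta+C\eta^{-\ell}(v^{1+\sigma}/\rho)^{\frac1{q-1}}$ at $x_0$. With $\kappa=\frac1{(\ell+1)(q-1)}$ and $\eta=(v^{1+\sigma}/\rho)^\kappa$, we obtain for positive solutions of \eqref{V} in $B_\rho(x_0)$
\begin{equation}\label{b3}
|\nabla v(x_0)|\leq1+C\big(v(x_0)^{1+\sigma}/\rho\big)^\kappa\quad\text{if }\ v(x_0)^{1+\sigma}\leq\rho\leq1 .
\end{equation}

\begin{corollary}\label{dich}
Let $u$ solve \eqref{eq} in a punctured ball. Then either $|\nabla u|\leq C|x|^{-\frac1{q-1}}$ near $0$, or $v$, extended by $v(0)=0$, is $2$-Lipschitz near $0$.
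\end{corollary}

\begin{proof}
By \eqref{b3} with $\rho=|x|$, there is $c>0$ such that, for small $|x|$, the inequality $v(x)\leq2c|x|^{\frac1{1+\sigma}}$ implies $|\nabla v(x)|\leq2$. If $v\geq c|x|^{\frac1{1+\sigma}}$ near $0$, then $f(u)^{1/q}\leq C|x|^{-\frac1{q-1}}$, and \eqref{b1} gives the first alternative.

Otherwise $v(x_n)<c|x_n|^{\frac1{1+\sigma}}$ for some sequence $x_n\to0$. Given a small $x\neq0$, take $|x_n|\leq|x|$ and join $x_n$ to $x$ by an arc of a great circle followed by a radial segment. The length of this path from $x_n$ to any of its points $y$ is at most $\pi|y|$. As long as $|\nabla v|\leq2$ along the path, we have
$$v(y)\leq c|y|^{\frac1{1+\sigma}}+2\pi|y|<2c|y|^{\frac1{1+\sigma}}.$$
By continuity this persists up to $x$. Hence $|\nabla v|\leq2$ near $0$, and we conclude because $v(x_n)\to0$.
\end{proof}

\subsection{Solutions which may vanish}

\begin{definition}
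A function $v\geq0$ is admissible in an open set $\Omega$ if it is $2$-Lipschitz on $\overline\Omega$ and is a $C^2$ solution of \eqref{V} in $\Omega\cap\{v>0\}$.
\end{definition}

In the sequel $t_0>0$ is a small constant depending only on $N,q,k$, and
$$a=2+\sigma,\qquad\delta=\tfrac12\min\{1,\sigma\kappa,\sigma/2\}.$$
With $s=|\nabla v|$, the linearization of \eqref{V} in $\{v>0\}$ is $\CL+c_v$, where
$$\CL=v^{1+\sigma}\Delta+(qs^{q-2}-2kv^\sigma)\nabla v\cdot\nabla,\qquad c_v=(1+\sigma)\frac{1-s^q}v+kv^{\sigma-1}s^2 .$$
We note that
\begin{equation}\label{Lv}
\CL v=1+(q-1)s^q-kv^\sigma s^2 .
\end{equation}

\begin{lemma}\label{comp}
Let $v,v_1,v_2\leq t_0$ be admissible in a bounded open set $\Omega$.\smallskip

\noindent (i) The function $v_1^{a+1}-v_2^{a+1}$ has no positive local maximum in $\Omega$. Consequently every connected component of $\{x\in\overline\Omega:v_1>v_2\}$ meets $\partial\Omega$.\smallskip

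\noindent (ii) The function $v^a\phi$ has no positive local maximum at a point where $v>0$, $\phi$ is $C^2$ and $(\CL+c_v)\phi\geq0$.
\end{lemma}

\begin{proof}
(i) Where $v_i>0$, the function $w_i=v_i^{a+1}/(a+1)$ satisfies $\Delta w_i=\Gamma(v_i,\nabla w_i)$, with
$$\Gamma(t,\zeta)=t-t^{1-aq}|\zeta|^q+(k+a)t^{-a-1}|\zeta|^2 .$$
If $t\leq t_0$ and $s:=t^{-a}|\zeta|\leq2$, then
$$\partial_t\Gamma=1+(aq-1)s^q-(k+a)(a+1)t^\sigma s^2>0 .$$
Let $x_0$ be a positive local maximum point of $w_1-w_2$. If $v_2(x_0)>0$, then at $x_0$ we have $\nabla w_1=\nabla w_2=\zeta$ with $|\zeta|\leq2v_2^a$. Hence $\Delta w_1>\Delta w_2$, which is impossible. If $v_2(x_0)=0$, then $w_2=O(|x-x_0|^3)$. Hence $\nabla w_1(x_0)=0$ and $\Delta w_1(x_0)\leq0$, whereas $\Gamma(v_1,0)=v_1>0$.

(ii) By \eqref{Lv},
$$v^{a+1}(\CL+c_v)v^{-a}=-a\big(1+(q-1)s^q\big)+(1+\sigma)(1-s^q)+O(v^\sigma)\leq-1+Ct_0^\sigma<0 .$$
So a positive multiple of $v^{-a}$ cannot touch $\phi$ from above at such a point.
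\end{proof}

If the vector field $T$ generates a group of isometries, then $(\CL+c_v)Tv=0$ in $\{v>0\}$. We extend $v^aTv$ continuously by $0$ on $\{v=0\}$. By (ii),
\begin{equation}\label{kill}
v^aTv\ \text{ has no positive local maximum and no negative local minimum in }\Omega .
\end{equation}

\begin{lemma}\label{growth}
Let $v\leq t\leq t_0$ be admissible in a bounded open set $\Omega$, and let $x\in\Omega$ with $v(x)>0$. Then there is $y\in\partial\Omega$ such that $v(y)\geq v(x)$ and
$$v(y)\geq v(x)+|y-x|-Ct^{1+2\delta}.$$
\end{lemma}

\begin{proof}
Put $\eta=\sqrt{2Nt^\sigma}\leq\frac12$, and let $y$ maximize $v(y)-(1-\eta)\sqrt{|y-x|^2+\eta^2t^2}$ on $\overline\Omega$. Then $v(y)\geq v(x)>0$ and $v(y)\geq v(x)+(1-\eta)(|y-x|-\eta t)$. Hence $|y-x|\leq3t$ and $v(y)\geq v(x)+|y-x|-4\eta t$. If $y$ were in $\Omega$, we would have $|\nabla v(y)|\leq1-\eta$ and $\eta t^{-1-\sigma}\leq\Delta v(y)\leq N/(\eta t)$, contrary to the choice of $\eta$.
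\end{proof}

In the rest of this section $v$ is admissible in $B_R$, with $R\leq t_0/2$ and $v(0)<R/4$. If $v(0)\leq r\leq R/2$, then $v\leq3r$ in $B_r$. Applying \eqref{b3} with $\rho=v(x_0)/3$ at the points where $v>0$, we get
\begin{equation}\label{lip}
|v(x)-v(y)|\leq(1+Cr^{2\delta})|x-y|\quad\text{for all }x,y\in\overline B_r .
\end{equation}
The next lemma shows that a direction of almost maximal growth at one scale remains so at all larger scales.

\begin{lemma}\label{ray}
Let $s>0$, $v(0)\leq s\leq R/4$, $\theta\in S^{N-1}$ and $0\leq\ep<1$. If $v(s\theta)\geq v(0)+(1-\ep)s$, then
$$v(r\theta)\geq v(0)+r\big(1-C\sqrt\ep-Cr^\delta\big)\quad\text{for all }r\in[s,R/4].$$
\end{lemma}

\begin{proof}
Let $r_i=2^is$ and $x_0=s\theta$. As long as $r_{i+1}\leq R/2$, Lemma \ref{growth} in $B_{r_{i+1}}$ gives a point $x_{i+1}=r_{i+1}\theta_{i+1}$, $|\theta_{i+1}|=1$, such that $v(x_{i+1})>0$ and
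$$v(x_{i+1})\geq v(x_i)+|x_{i+1}-x_i|-Cr_i^{1+2\delta}.$$
Since $|x_{i+1}-x_i|\geq r_i$, summation yields $v(x_i)\geq v(0)+r_i-\ep s-Cr_i^{1+2\delta}$. On the other hand, $v(x_{i+1})\leq v(0)+2r_i+Cr_i^{1+2\delta}$ by \eqref{lip}. It follows that
$$r_i\sqrt{1+2|\theta_{i+1}-\theta_i|^2}=|x_{i+1}-x_i|\leq r_i\big(1+2^{-i}\ep+Cr_i^{2\delta}\big).$$
Thus $|\theta_{i+1}-\theta_i|\leq C(2^{-i/2}\sqrt\ep+r_i^\delta)$, and so $|\theta_i-\theta|\leq C(\sqrt\ep+r_i^\delta)$. As $v$ is Lipschitz, this proves the claim for $r=r_i$. For $r_{i-1}<r<r_i$ we apply \eqref{lip} to $r\theta$ and $r_i\theta$.
\end{proof}

For a large constant $K=K(N,q,k)$ we define the closed set
\begin{equation}\label{defA}
A_R(v)=\big\{\theta\in S^{N-1}:\ v(r\theta)\geq v(0)+r-Kr^{1+\delta}\ \text{ whenever }v(0)<r\leq R/4\big\}.
\end{equation}

\begin{lemma}\label{setA}
(i) If $v(0)>0$, then $A_R(v)\neq\emptyset$.\smallskip

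\noindent (ii) If $v_n\to v$ uniformly, $\theta_n\in A_R(v_n)$ and $\theta_n\to\theta$, then $\theta\in A_R(v)$.\smallskip

\noindent (iii) Let $v(0)=0$. If $s_n\to0$, $\theta_n\to\theta$ in $S^{N-1}$ and $v(s_n\theta_n)/s_n\to1$, then $\theta\in A_R(v)$. Moreover
\begin{equation}\label{low}
v(x)\geq\nu\cdot x-o(|x|)\quad\text{as }x\to0,\ \text{ uniformly for }\nu\in A_R(v).
\end{equation}
\end{lemma}

\begin{proof}
For (i), apply Lemma \ref{growth} at $x=0$ in $B_s$ with $s=v(0)$, and then Lemma \ref{ray} with $\ep=Cs^{2\delta}$. Assertion (ii) is clear from the definition. The first part of (iii) follows from Lemma \ref{ray} with $\ep=\ep_n\to0$. Finally, let
\begin{equation}\label{scale}
r=|x|^{\frac2{2+\delta}},\quad\text{so that }\ r^{1+\delta}=|x|^2/r=o(|x|).
\end{equation}
By \eqref{lip} and \eqref{defA}, $v(x)\geq r-|r\nu-x|-Cr^{1+\delta}$. Since $|r\nu-x|\leq r-\nu\cdot x+|x|^2/(2r)$, we obtain \eqref{low}.
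\end{proof}

\section{Classification of isolated singularities}

\subsection{Proof of Theorem \ref{T1}}

The two types exclude each other because $k>\frac1{q-1}$. We examine the two alternatives of Corollary \ref{dich}.

\step{Step 1: the eikonal type.} Assume that $v$ is admissible in $B_R$ and vanishes only at $0$. Set $A=A_R(v)$. For small $x\neq0$ and $r$ as in \eqref{scale}, Lemma \ref{growth} in $B_r$ gives $\omega\in S^{N-1}$ such that
$$v(r\omega)\geq v(x)+r-\omega\cdot x-o(|x|).$$
By \eqref{lip}, $v(r\omega)\leq r+o(|x|)$. Hence $v(r\omega)/r\to1$ and $v(x)\leq\omega\cdot x+o(|x|)$. By Lemma \ref{setA}-(iii), $A$ is not empty and $\dist(\omega,A)\to0$ as $x\to0$. Thus $v(x)\leq h_A(x)+o(|x|)$, and \eqref{low} completes the proof of \eqref{prof}. Since $v\geq0$, we have $h_A\geq0$, that is, $0\in\conv A$. Uniqueness follows from $A=S^{N-1}\cap\{h_A=1\}$.

\step{Step 2: the Riccati type.} Assume that $|\nabla u|\leq C|x|^{-\frac1{q-1}}$. The source term is now a perturbation, and the arguments are classical. If $q>2$, H\"older continuity follows by integration.

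Let $q\leq2$, so that we are in case (P), and write $r=|x|$. We have $u\leq Cr^{-\beta}$ if $q<2$, and $u\leq C\ln\frac1r$ if $q=2$. Since $\beta(p-1)<2$, there is $\ep\in(0,1)$ with $u^{p-1}\leq Cr^{\ep-2}$. Moreover $-\Delta u+B\cdot\nabla u=u^{p-1}u$ with $|B|\leq C/r$. By scaling, $u$ satisfies a uniform Harnack inequality on the spheres $\partial B_r$, and $|\nabla u|\leq Cu/r$.

We first show that the singularity is removable if $u=o(E)$. Let $h_0=1-r^{\ep/2}$, and let $h_1=E(1+r^{\ep/2})$ if $N\geq3$ and $h_1=E-r^{\ep/2}$ if $N=2$. Near $0$ these are positive supersolutions for $-\Delta-Cr^{\ep-2}$, while $u$ is a subsolution. Hence $u\leq C'h_0+\eta h_1$ for every $\eta>0$, and $u$ is bounded. Then $|\Delta u|\leq C(1+|\nabla u|^2)$. We test the equation with $\zeta^2e^{\lambda u}$, where $\lambda$ is large and $\zeta$ is a cut-off function vanishing near $0$. As a point has zero capacity, $u$ is a bounded $H^1$ weak solution near $0$. Such solutions are classical \cite[Chapter 4]{LU}.

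If $q>\frac N{N-1}$, the above bounds give $u=o(E)$. If $q=\frac N{N-1}$, let $\bar u$ be the spherical average of $u$. The function $y=r^{N-1}\bar u'$ is bounded, and $y'\geq m|y|^q/r-Cr^{\ep/2-1}$. Hence $y$ has a limit at $0$, which must be $0$. By the Harnack inequality, $u=o(E)$ again.

Let $q<\frac N{N-1}$. If $u=O(E)$, then $|\Delta u|\leq Cr^{\ep'-N}$ for some $\ep'>0$. The Newtonian potential of $\Delta u$ is then $o(E)$, so $u/E$ has a finite limit, and we are done. Otherwise the Harnack inequality gives $\min_{\partial B_{r_n}}u/E\to\infty$ for some $r_n\to0$. As $u$ is a strict supersolution of \eqref{ric}, it dominates in a fixed ball $B_\rho$ the solutions
$$\int_r^\rho s^{1-N}\Big(c+\frac m{\beta+2-N}\,s^{N-(N-1)q}\Big)^{-\frac1{q-1}}ds,\qquad c>0 .$$
Letting $c\to0$, we find $\liminf r^\beta u\geq\xi$. Let $\Lambda=\limsup r^\beta u$. Suitable rescalings $\rho_n^\beta u(\rho_nx)$ converge to a solution of \eqref{ric} which is touched from above by $\Lambda|x|^{-\beta}$ at a point of $S^{N-1}$. Hence $m(\Lambda\beta)^q\leq\Lambda\beta(\beta+2-N)$, that is, $\Lambda\leq\xi$. \qed

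\subsection{A Hopf lemma at the singular point}

We do not know the direction of the drift of $\CL$ pointwise. The barrier below contains $v$ itself, and the strict convexity of $|\cdot|^q$ compensates for this lack of information.

\begin{lemma}\label{hopf}
Let $v$ be admissible in $B_R$ and vanish only at $0$, and let $\nu\in A_R(v)$. If $\phi$ is a positive solution of $(\CL+c_v)\phi=0$ in a truncated cone
$$\mathcal C=\{r\theta:\ 0<r\leq\rho,\ |\theta|=1,\ 1-\theta\cdot\nu\leq\rho\},$$
then $\liminf_{r\to0}\phi(r\nu)>0$. In particular, if $T$ generates rotations about the origin, then $Tv$ is not positive in any such cone.
\end{lemma}

\begin{proof}
Write $x=r\theta$, and set $g=|\nabla v-\theta|$ and $\alpha=\delta/2$. The drift of $\CL$ is $q\theta+O(g+r^\sigma)$. There is $c_1>0$ such that
$$1+(q-1)|\zeta|^q-q|\zeta|^{q-2}\zeta\cdot\theta\geq c_1|\zeta-\theta|^2\quad\text{for }|\theta|=1,\ |\zeta|\leq2 .$$
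Indeed, the left-hand side is the difference at $\theta$ between $|\cdot|^q$ and its tangent plane at $\zeta$, and $|\cdot|^q$ is strictly convex with a positive definite Hessian on the unit sphere. With \eqref{Lv} this yields
$$\CL(v-r)\geq c_1g^2-Cr^\sigma .$$
Define
$$Y=\frac{v-r}{r^{1+\alpha}},\qquad S=1+Y+r^{\alpha/2}-\frac3\rho(1-\theta\cdot\nu).$$
We have $Y\leq Cr^\alpha$ by \eqref{lip}, and $Y(r\nu)\geq-Kr^\alpha$ by \eqref{defA}. Hence $S(r\nu)\to1$ as $r\to0$. For small $r$, we have $S\leq2$, and $S<0$ on the lateral boundary of $\mathcal C$.

Consider a point where $S>0$ and $r$ is small. There $-2\leq Y\leq Cr^\alpha$ and $v\geq r/2$, so that $rc_v\geq-Cr^\alpha$ by \eqref{lip}. Since $\sigma\geq2\alpha$,
\begin{align*}
r\CL Y&=r^{-\alpha}\CL(v-r)-(1+\alpha)Y\big(q+O(g+r^\sigma)\big)+O(r^{\sigma-\alpha})\\
&\geq c_1r^{-\alpha}g^2-Cg-Cr^\alpha .
\end{align*}
Moreover $r\CL(\theta\cdot\nu)=O(g+r^\sigma)$ and $r\CL r^{\alpha/2}=\frac{q\alpha}2r^{\alpha/2}+O(g+r^\sigma)$. By Young's inequality,
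$$r(\CL+c_v)S\geq\frac{q\alpha}2r^{\alpha/2}+c_1r^{-\alpha}g^2-Cg-Cr^\alpha\geq\frac{q\alpha}2r^{\alpha/2}-C'r^\alpha>0,$$
provided $r\leq r_1$ with $r_1$ small.

Choose $\ep>0$ such that $\ep S\leq\phi$ on $\mathcal C\cap\partial B_{r_1}$. The function $v^a(\ep S-\phi)_+$ vanishes on the boundary of $\mathcal C\cap B_{r_1}$, the origin included. By Lemma \ref{comp}-(ii) it vanishes identically. So $\phi\geq\ep S$, which proves the first assertion. The second one follows because $|Tv|\leq C|x|$.
\end{proof}

\subsection{The two-dimensional case}

We use the theorem of Hartman and Wintner \cite{HW} in the following form. Let $\psi\not\equiv0$ be a $C^2$ solution of $\Delta\psi+B\cdot\nabla\psi+c\psi=0$ in a planar domain, with locally bounded coefficients. Then near any zero $P$ of $\psi$,
$$\psi=H(x-P)+o(|x-P|^j),\qquad\nabla\psi=\nabla H(x-P)+o(|x-P|^{j-1}),$$
where $H\neq0$ is a homogeneous harmonic polynomial of degree $j\geq1$. In particular the common zeros of $\psi$ and $\nabla\psi$ are isolated. By Sard's theorem, $\psi$ has finitely many zeros on almost every circle $\partial B_\rho$ contained in the domain.

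In this subsection $(r,\vartheta)$ are polar coordinates.

\begin{proposition}\label{count}
Let $\Omega\subset\R^2$ be a smooth bounded convex domain containing $0$. Let $v\leq t_0$ be admissible in $\Omega$, of class $C^1$ up to $\partial\Omega$, and assume that $v$ vanishes only at $0$ and is not radial near $0$. If $v_\vartheta$ has finitely many zeros on $\partial\Omega$ and $\{v_\vartheta>0\}\cap\partial\Omega$ consists of $n$ arcs, then the contact set $A$ has at most $n$ points.
\end{proposition}

\begin{proof}
{\it Step 1: for all but finitely many $\alpha$, $v_\vartheta(r,\alpha)\neq0$ for small $r$.} Let $\mathcal R$ be the reflection across the line of angle $\alpha$, and let $\psi=v\circ\mathcal R-v$ in a small disc centred at $0$. Since $v$ is not radial, $\psi\equiv0$ for only finitely many $\alpha$, which we exclude. In the punctured disc, $\psi$ solves a linear equation as above. Take $\rho$ such that $\psi$ has finitely many zeros on $\partial B_\rho$, and let $D$ be one of the halves of $B_\rho$ cut by the line. As $\psi=0$ on the line, Lemma \ref{comp}-(i) shows that $\{x\in\overline D:\psi\neq0\}$ has finitely many components.

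Let $P=(r,\alpha)$, $0<r<\rho$, be a zero of $v_\vartheta$. Then $\psi$ and $\nabla\psi$ vanish at $P$, so $j\geq2$. Hence $P$ is the endpoint of a segment of $D$ on which $\psi>0$, and of another one on which $\psi<0$. If there were infinitely many such zeros, four of them, $P_1,\dots,P_4$ in this order, would be attached to the same positive component and to the same negative component. We could join $P_1$ to $P_3$ in $\{\psi>0\}$ and $P_2$ to $P_4$ in $\{\psi<0\}$, inside the same open half-plane. These two paths would have to meet, a contradiction.

We call {\it good} the angles $\alpha$ which have not been excluded. An initial segment of the ray of a good angle lies in a single component $D_\alpha$ of $\{x\in\overline\Omega\setminus\{0\}:v_\vartheta\neq0\}$. By \eqref{kill}, every component of this set meets $\partial\Omega$. So there are finitely many components, and at most $n$ positive ones.

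\step{Step 2: if $\alpha\neq\alpha'$ are good and $D_\alpha=D_{\alpha'}$, then one of the two open arcs of $S^1$ between $\alpha$ and $\alpha'$ does not meet $A$.} Initial segments of the two rays, together with a simple arc in $D_\alpha\cap\Omega$, form a Jordan curve through $0$ on which $v^av_\vartheta\geq0$. By \eqref{kill} and the strong maximum principle, $v_\vartheta>0$ inside this curve. Near $0$ the inside coincides with one of the two sectors bounded by the rays. The claim follows from Lemma \ref{hopf}.

\step{Step 3: conclusion.} Take finitely many points of $A$, at least two, and a good angle in each of the complementary arcs. By Step 2 the corresponding components are distinct. Hence $A$ is finite.

Now take all the points of $A$. In each complementary arc there is an interval $I$ on which $h_A$ is strictly increasing. By \eqref{prof}, $\int_Ir^{-1}v_\vartheta(r,\alpha)\,d\alpha$ has a positive limit as $r\to0$. Since $|v_\vartheta|\leq2r$, Fatou's lemma gives a good $\alpha\in I$ for which $D_\alpha$ is a positive component. These components are distinct, and so $A$ has at most $n$ points.
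\end{proof}

\section{Existence of singular solutions}

\subsection{The Dirichlet problem}

\begin{proposition}\label{dir}
Let $\Omega$ be a smooth bounded convex domain of $\R^N$ or a bounded interval, $d=\dist(\cdot,\partial\Omega)$ and $0<t\leq t_0$. There is a unique admissible function $v=v_{\Omega,t}\leq t$ equal to $t$ on $\partial\Omega$. It satisfies
\begin{equation}\label{dist}
(t-d)_+-Ct^{1+2\delta}\leq v\leq(t-d+Ct^{1+2\delta})_+ .
\end{equation}
It is $C^1$ up to $\partial\Omega$, where its outer normal derivative is positive. Extended by $t$ outside $\Omega$, it depends continuously on $\Omega$, for the uniform norm and the Hausdorff distance.
\end{proposition}

\begin{proof}
{\it Step 1: approximate solutions.} Let $L=1+5k(2t)^\sigma\leq2$. The function $F(\cdot,L)$ is negative and strictly increasing on $(0,2t]$. For small $\ep>0$ put $\chi(\tau)=\ep+\frac12(\tau+\sqrt{\tau^2+\ep^2})$. The problem
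$$\Delta w=F\big(\chi(w),\min\{|\nabla w|,L\}\big)\ \text{ in }\Omega,\qquad w=t\ \text{ on }\partial\Omega$$
has a bounded Lipschitz right-hand side. By Schauder's fixed point theorem it has a solution $w\in C^2(\overline\Omega)$, which may change sign. Since $F(\cdot,0)>0$, we have $w\leq t$, and so $\chi(w)\leq2t$.

\step{Step 2: $w$ is $L$-Lipschitz.} Let $x\in\partial\Omega$, with outer normal $\mathbf n$. The function $y\mapsto w(y)-t-L\,\mathbf n\cdot(y-x)$ is nonnegative on $\partial\Omega$ by convexity. It has no interior minimum because $F(\cdot,L)<0$. Hence $t-L|x-y|\leq w(y)\leq t$ in $\Omega$.

Therefore, if $w(x)-w(y)-L|x-y|$ has a positive maximum on $\overline\Omega\times\overline\Omega$, both points are interior. At these points $|\nabla w(x)|=|\nabla w(y)|=L$ and $w(x)>w(y)$. Translating them simultaneously, we also find $\Delta w(x)\leq\Delta w(y)$. This contradicts the strict monotonicity of $F(\chi(\cdot),L)$.

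\step{Step 3: end of the proof.} As $\ep\to0$, a subsequence of these solutions converges uniformly. By elliptic estimates the limit solves \eqref{V} where it is positive, and its positive part $v$ is admissible. Uniqueness follows from Lemma \ref{comp}-(i), and continuous dependence follows from compactness and uniqueness. The lower bound in \eqref{dist} comes from $v\geq(t-Ld)_+$, and the upper bound from Lemma \ref{growth}. Near $\partial\Omega$, $\Delta v$ is bounded, so $v$ is $C^1$ up to the boundary. There the corresponding solution $u$ of \eqref{eq} satisfies $-\Delta u+B\cdot\nabla u>0$ with $B$ bounded, and it is minimal on $\partial\Omega$. The classical Hopf lemma gives the sign of the normal derivative.
\end{proof}

\begin{corollary}\label{thr}
Let $G$ be a smooth bounded convex domain containing $0$, with $\dist(0,\partial G)=1$, and let $t$ be small. There is $\lambda\in(\frac12,2]$ such that $v=v_{\lambda tG,t}$ satisfies $v(0)=0$ and $A_{t/2}(v)\neq\emptyset$.
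\end{corollary}

\begin{proof}
By \eqref{dist}, the continuous function $\lambda\mapsto v_{\lambda tG,t}(0)$ is positive at $\frac12$ and vanishes at $2$. Take its first zero and use Lemma \ref{setA}-(i),(ii).
\end{proof}

The next lemma will ensure that the zeros we construct in the plane are isolated.

\begin{lemma}\label{core}
Let $\Omega\subset\R^2$ be a smooth convex domain with positive curvature and diameter less than $t_0/2$. Let $t<t_0$ and $v=v_{\Omega,t}$. Then $Z=\{v=0\}$ is convex. If it contains two points, it has nonempty interior.
\end{lemma}

\begin{proof}
Let $W\leq t_0$ be admissible in $\Omega$. Lemma \ref{comp}-(i) has two consequences.
\begin{itemize}
\item[(a)] If $\{W>t\}\cap\partial\Omega$ is connected, then $\{x\in\overline\Omega:v<W\}$ is path connected.
\item[(b)] Any point where $v>W$ is joined to $\partial\Omega$ by a path in $\{v>W\}$. A loop in $\overline\Omega$ which avoids this path has index $0$ about that point.
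\end{itemize}
We use two kinds of functions $W$, both given by Proposition \ref{dir} with boundary value $t_0$. They are monotone because admissible functions have no positive local maximum. From a long interval we get, after translation and extension by $0$, a nondecreasing admissible function $V$ on $(-\infty,t_0/2)$ whose zero set is $(-\infty,0]$. From a large disc we get a radial nondecreasing function whose zero set is a closed disc $\overline D$, as large as we wish. It is defined up to distance $t_0/2$ from $D$.

\step{Step 1: convexity.} Let $P,Q\in Z$ lie on the axis $\{x_2=0\}$, and suppose that $v(x^*)>0$ at a point $x^*$ between them. By (b) with $W=V(|x_2|)$, a path $\Sigma$ joins $x^*$ to $\partial\Omega$ in $\{v>V(|x_2|)\}$. For small $\ep>0$ we still have $v>V(|x_2|+\ep)$ on $\Sigma\cup\overline B_\ep(x^*)$.

By (a), there are paths $\Sigma_\pm$ from $P$ to $Q$ in $\{v<V(\ep\pm x_2)\}\subset\{\pm x_2>-\ep\}$. Both avoid $\Sigma\cup\overline B_\ep(x^*)$. Thus $\Sigma_+$ avoids the vertical half-line below $x^*$, and $\Sigma_-$ avoids the one above. The loop which they form has index $\pm1$ about $x^*$, contrary to (b).

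\step{Step 2: $Z$ is not a segment.} Suppose that $Z=[P,Q]$ with $P\neq Q$. Place the radial function $W$ so that $D$ contains the midpoint $x^*$, while $P,Q\notin\overline D$. If $D$ is large, the distance to its centre is $C^2$-close on $\overline\Omega$ to an affine function of slope $1$. It then has only two critical points on $\partial\Omega$, and (a) applies. So a path joins $P$ to $Q$ in $\{v<W\}$, and this path avoids $\overline D$.

Together with $[P,Q]$ it forms a loop on which $v\leq W$. The index of this loop changes by one across the segment at $x^*$. But $v>0=W$ on both sides of the segment near $x^*$, which contradicts (b).
\end{proof}

\subsection{Prescribing the contact directions}

\begin{proposition}\label{presc}
Let $U_1,\dots,U_n\subset S^{N-1}$ be disjoint closed caps with centres $\nu_1,\dots,\nu_n$, such that $\theta\cdot\nu_j\geq\frac12$ on $U_j$. For small $t$ there is a smooth uniformly convex domain $\Omega$, with $B_{t/2}\subset\Omega\subset B_{2t}$, such that $v=v_{\Omega,t}$ and $A=A_{t/2}(v)$ have the following properties.\smallskip

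\noindent (i) $v(0)=0$, $A\subset\bigcup_jU_j$, and each $\nu_j$ is a linear combination with positive coefficients of points of $A\cap U_j$.\smallskip

\noindent (ii) $v(x)\geq\frac12\max_j\nu_j\cdot x-o(|x|)$ as $x\to0$.\smallskip

\noindent (iii) If $N=2$, then $v_\vartheta$ has $2n$ zeros on $\partial\Omega$ and is positive on $n$ arcs.
\end{proposition}

\begin{proof}
{\it Step 1: a family of domains.} Let $\psi$ be a smooth function on $S^{N-1}$, equal to $1-\nu_j\cdot\theta$ on each $U_j$ and positive elsewhere. If $N=2$, we choose it with exactly $2n$ critical points, all nondegenerate. Let $\chi_j$ be smooth, equal to $1$ on $U_j$ and to $0$ on the other caps. For $\eta>0$, let $Q\subset(\R^N)^n$ be the compact convex set of those $y=(y_1,\dots,y_n)$ for which
$$y_j=(1+c_j)\nu_j+z_j,\qquad|c_j|\leq\eta,\quad z_j\perp\nu_j,\quad|z_j|\leq\eta .$$
Set $\psi_y(\theta)=\psi(\theta)-\sum_j\chi_j(\theta)(y_j-\nu_j)\cdot\theta$, so that $\psi_y=1-y_j\cdot\theta$ on $U_j$. We fix $\eta$ small. Then for all $y\in Q$, each $y_j/|y_j|$ is interior to $U_j$, and $\min\psi_y=1-\max_j|y_j|$. This minimum is attained only at the points $y_j/|y_j|$ with $|y_j|$ maximal. If $N=2$, $\psi_y$ still has exactly $2n$ critical points, all nondegenerate.

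Next we fix $\tau>0$ small. Then $H_y=1+\tau\psi_y$ is the support function of a smooth uniformly convex domain $\Omega_y$ close to $B_1$. In $\Omega_y$,
$$1-\dist(x,\partial\Omega_y)=W_y(x):=\max_{\omega\in S^{N-1}}\big(x\cdot\omega-\tau\psi_y(\omega)\big).$$
Let $v_y=v_{t\Omega_y,t}$. By \eqref{dist},
\begin{equation}\label{lim}
t^{-1}v_y(tx)\to W_y(x)_+\quad\text{as }t\to0,\ \text{ uniformly for }y\in Q,\ x\in\Omega_y .
\end{equation}
In particular $v_y(0)<t/8$ for small $t$, and $A_y:=A_{t/2}(v_y)$ is defined.

\step{Step 2: location of $A_y$.} We claim that, for small $t$ and all $y\in Q$:
\begin{itemize}
\item[(a)] $A_y\subset\bigcup_jU_j$;
\item[(b)] if $c_j=-\eta$, then $A_y\cap U_j=\emptyset$;
\item[(c)] if $c_j=\eta$, then $v_y(0)>0$;
\item[(d)] if $|z_j|=\eta$, then $\theta\cdot z_j>0$ for all $\theta\in A_y\cap U_j$.
\end{itemize}
Assertion (c) follows from \eqref{lim}, since then $W_y(0)\geq\tau\eta$. For the others, consider sequences $t_i\to0$, $y^i\to y$ and $\theta_i\to\theta$ with $\theta_i\in A_{y^i}$. Using \eqref{defA} at $r=t_i/8$ and \eqref{lim}, we get $W_y(\theta/8)\geq W_y(0)_++\frac18$. Hence some $\omega\in S^{N-1}$ satisfies
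$$-\tau\psi_y(\omega)\geq(-\tau\min\psi_y)_++\tfrac18(1-\theta\cdot\omega).$$
This forces $\omega=\theta$ and $\psi_y(\theta)=\min\psi_y\leq0$. So $\theta=y_j/|y_j|$ for some $j$ with $|y_j|\geq1$. For this $j$ we have $c_j\neq-\eta$, because $(1-\eta)^2+\eta^2<1$, and $\theta\cdot z_j=|z_j|^2/|y_j|$. Now (a), (b) and (d) follow by compactness.

\step{Step 3: choice of $y$.} For $\theta\in U_j$, let $\iota_j\theta\in(\R^N)^n$ have $j$-th component $\theta$ and the other components $0$. Let $\CF(y)$ be the convex hull of the following vectors:
$$\iota_j\theta\ \text{ for }\theta\in A_y\cap U_j,\ 1\leq j\leq n;\qquad-(\nu_1,\dots,\nu_n)\ \text{ if }v_y(0)=0 .$$
By (a) and Lemma \ref{setA}-(i), $\CF(y)$ is not empty. By Lemma \ref{setA}-(ii) and the continuity of $y\mapsto v_y$, the graph of $\CF$ is compact. Let $\Pi$ be the projection onto $Q$. We apply Kakutani's fixed point theorem to $(y,\zeta)\mapsto\{\Pi(y-\zeta)\}\times\CF(y)$ on the product of $Q$ with a large closed ball. We obtain $y\in Q$ and $\zeta\in\CF(y)$ such that
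\begin{equation}\label{VI}
\zeta\cdot(y'-y)\geq0\quad\text{for all }y'\in Q .
\end{equation}
If $\zeta_j\cdot\nu_j>0$, then \eqref{VI} forces $c_j=-\eta$, and (b) gives $\zeta_j\cdot\nu_j\leq0$. If $\zeta_j\cdot\nu_j<0$, it forces $c_j=\eta$, and (c) gives $\zeta_j\cdot\nu_j\geq0$. So $\zeta_j\perp\nu_j$. If $\zeta_j\neq0$, then \eqref{VI} forces $z_j=-\eta\zeta_j/|\zeta_j|$, while (d) gives $\zeta_j\cdot z_j\geq0$. Therefore $\zeta=0$.

No convex combination of the vectors $\iota_j\theta$ alone can vanish. So $-(\nu_1,\dots,\nu_n)$ occurs in $\zeta$ with a positive weight, and this is (i) for $\Omega=t\Omega_y$.

\step{Step 4: end of the proof.} Write $\nu_j=\sum_i\lambda_i\theta_i$ as in (i). Taking the scalar product with $\nu_j$, we see that $\sum_i\lambda_i\leq2$. Hence $h_A(x)\geq\frac12\nu_j\cdot x$ when $\nu_j\cdot x>0$, and (ii) follows from \eqref{low} and $v\geq0$. If $N=2$, the point of $\partial\Omega$ with outer normal $\mathbf n$ is $t(H_y\mathbf n+H_y'\mathbf n^\perp)$. At this point $v_\vartheta=-t\tau|\nabla v|\psi_y'$, which proves (iii).
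\end{proof}

\subsection{Proof of Theorem \ref{T2}}

(i) If $u$ is radial, then $A=S^1$. Otherwise, by the Hartman--Wintner theorem, $v_\vartheta$ has finitely many zeros on arbitrarily small circles centred at $0$. Proposition \ref{count} in a small disc shows that $A$ is finite.

(ii) Corollary \ref{thr} with $G=B_1$ gives a radial function with $A_{t/2}(v)=S^1$. Its zero at the origin is isolated by \eqref{low}.

Now let $\nu_1,\dots,\nu_n$ be distinct points of $S^1$ whose convex hull contains $0$, and let $v$ be given by Proposition \ref{presc}. If $Z=\{v=0\}$ contained a point other than $0$, then by Lemma \ref{core} it would contain an open sector with vertex $0$. This contradicts Proposition \ref{presc}-(ii), because the cone $\{\max_j\nu_j\cdot x\leq0\}$ has empty interior.

So $v$ vanishes only at $0$, and \eqref{defv} defines a solution of \eqref{eq} of eikonal type. By Propositions \ref{count} and \ref{presc}-(iii), its contact set has at most $n$ points. By Proposition \ref{presc}-(i) it has exactly one point in each $U_j$, and this point is $\nu_j$. \qed

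\subsection{Proof of Theorem \ref{T3}}

(i) Write $x=(x',x_N)$ and take $G=\{\frac14|x'|^2+x_N^2<1\}$. Let $v$ and $\Omega=\lambda tG$ be given by Corollary \ref{thr}, and let $A=A_{t/2}(v)$. By uniqueness, $v$ depends only on $|x'|$ and $|x_N|$.

\step{Step 1: two monotonicity properties.} The field
$$T_\mu=(\mu-x_N)\partial_1+x_1\partial_N$$
generates the rotations of the $(x_1,x_N)$-plane about $(0,\mu)$. On $\partial\Omega$, $\nabla v$ is a positive multiple of $(x'/4,x_N)$, so $T_\mu v$ has the sign of $x_1(\mu+3x_N)$ there. By symmetry, $v^aT_\mu v$ vanishes on $\{x_1=0\}$, and $v^aT_0v$ also vanishes on $\{x_N=0\}$. Since $|x_N|\leq2t$ in $\Omega$, \eqref{kill} gives
\begin{equation}\label{mono}
v^aT_0v\geq0\ \text{ in }\Omega\cap\{x_1>0,\ x_N>0\},\qquad v^aT_{6t}v\geq0\ \text{ in }\Omega\cap\{x_1>0\}.
\end{equation}
As $v^{a+1}$ is $C^1$, it follows that $v$ is nondecreasing along the corresponding flow lines.

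\step{Step 2: the origin is an isolated zero.} By the first inequality, $v$ is nondecreasing on small spheres from the equator to the poles. Since $A\neq\emptyset$, it contains $\pm e_N$, and $v(-se_N)>0$ for small $s>0$. Let $x=x_1e_1+x_Ne_N\neq0$ be small, with $x_1\geq0\geq x_N$. It is reached by the flow of $T_{6t}$ from the point $-se_N$, where
$$s=\sqrt{x_1^2+(6t-x_N)^2}-6t>0 .$$
Hence $v(x)\geq v(-se_N)>0$. By symmetry, $v>0$ in a punctured ball $B_\rho\setminus\{0\}$.

\step{Step 3: the contact set.} By Lemma \ref{comp}-(i) with $v_2=0$, the set $\{v>0\}$ is connected. In this set $T_0v$ solves a linear elliptic equation, and it does not vanish identically near $\partial\Omega$. By unique continuation \cite{Ar} it vanishes identically on no open subset. By \eqref{mono} and the strong maximum principle, $T_0v>0$ in $B_\rho\cap\{x_1>0,\ x_N>0\}$.

Lemma \ref{hopf} shows that $A$ contains no point $\nu$ with $\nu_1>0$ and $\nu_N>0$. Because of the monotonicity along meridians, $A$ contains no point of the equator either. Thus $A=\{\pm e_N\}$, and $v(x)=|x_N|+o(|x|)$ by Theorem \ref{T1}. The two limits follow from \eqref{defv}.\smallskip

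(ii) Apply Corollary \ref{thr} with $G=\{\sum_ix_i^4<1\}$. The function $v$ and the nonempty set $A$ are invariant under permutations and sign changes of the coordinates. So $h_A>0$ outside $0$, and the origin is an isolated zero by \eqref{low}.

Let $T=x_2\partial_1-x_1\partial_2$. The function $v^aTv$ vanishes on the two sides of the wedge $\{0<x_2<x_1\}$, and it is positive on the part of $\partial\Omega$ inside the wedge. As in Steps 1 and 3, it is positive in the wedge near $0$, and $A$ contains no point with $0<\nu_2\leq\nu_1$. By symmetry, $A=\{\pm e_1,\dots,\pm e_N\}$.\smallskip

(iii) Let $A_0\subset S^{N-1}$ be closed with $0\in\conv A_0$. Choose a finite subset of $A_0$, close to $A_0$, whose convex hull contains $0$. Replace each of its points by $N$ nearby linearly independent unit vectors of which it is a positive combination. We obtain a set $\{\nu_1,\dots,\nu_n\}$, as close to $A_0$ as we wish, such that $\max_j\nu_j\cdot x>0$ for all $x\neq0$.

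Apply Proposition \ref{presc} with small caps. By its assertion (ii) the origin is an isolated zero of $v$. By its assertion (i) the contact set lies in the union of the caps and meets each of them. \qed\medskip

\noindent{\it Remark.} The one-dimensional function $V(|x_N|)$ used in Lemma \ref{core} corresponds to a solution of \eqref{eq} which is singular on a whole hyperplane. The solution of Theorem \ref{T3}-(i) has the same blow-up at the origin, although it is singular at one point only. This is the reason why \eqref{false} fails.

\begin{thebibliography}{99}\small
\bibitem{Ar} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, J. Math. Pures Appl. 36 (1957), 235--249.
\bibitem{BGV} M.-F. Bidaut-V\'eron, M. Garc\'ia-Huidobro, L. V\'eron, Singular solutions of some elliptic equations involving mixed absorption-reaction, Discrete Contin. Dyn. Syst. 42 (2022); arXiv:2107.13399.
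\bibitem{BV1} M.-F. Bidaut-V\'eron, L. V\'eron, Local behaviour of the solutions of the Chipot--Weissler equation, Calc. Var. Partial Differential Equations 62 (2023); arXiv:2303.08074.
\bibitem{BV2} M.-F. Bidaut-V\'eron, L. V\'eron, A dynamical system approach to the Chandrasekhar--Hamilton--Jacobi equation, C. R. Math. 363 (2025), 1177--1217; arXiv:2507.07110.
\bibitem{BV3} M.-F. Bidaut-V\'eron, L. V\'eron, Singularities and asymptotics of solutions of the Chandrasekhar--Hamilton--Jacobi equation, arXiv:2506.01136.
\bibitem{BCMR} H. Brezis, T. Cazenave, Y. Martel, A. Ramiandrisoa, Blow up for $u_t-\Delta u=g(u)$ revisited, Adv. Differential Equations 1 (1996), 73--90.
\bibitem{Ca} L. Caffarelli, The regularity of free boundaries in higher dimensions, Acta Math. 139 (1977), 155--184.
\bibitem{CC} L. Caffarelli, M. Crandall, Distance functions and almost global solutions of eikonal equations, Comm. Partial Differential Equations 35 (2010), 391--414.
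\bibitem{CM} X.-Y. Chen, H. Matano, Convergence, asymptotic periodicity, and finite-point blow-up in one-dimensional semilinear heat equations, J. Differential Equations 78 (1989), 160--190.
\bibitem{CMV} X.-Y. Chen, H. Matano, L. V\'eron, Anisotropic singularities of solutions of nonlinear elliptic equations in $\R^2$, J. Funct. Anal. 83 (1989), 50--97.
\bibitem{CW} M. Chipot, F. Weissler, Some blowup results for a nonlinear parabolic equation with a gradient term, SIAM J. Math. Anal. 20 (1989), 886--907.
\bibitem{FP} A. Friedman, D. Phillips, The free boundary of a semilinear elliptic equation, Trans. Amer. Math. Soc. 282 (1984), 153--182.
\bibitem{HW} P. Hartman, A. Wintner, On the local behavior of solutions of non-parabolic partial differential equations, Amer. J. Math. 75 (1953), 449--476.
\bibitem{LU} O. Ladyzhenskaya, N. Ural'tseva, Linear and Quasilinear Elliptic Equations, Academic Press, 1968.
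\bibitem{LV} Y. Li, L. V\'eron, Isolated singularities of solutions of a 2-D diffusion equation with mixed reaction, arXiv:2408.14246.
\bibitem{Li} P.-L. Lions, Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre, J. Analyse Math. 45 (1985), 234--254.
\bibitem{Me} F. Merle, Solution of a nonlinear heat equation with arbitrarily given blow-up points, Comm. Pure Appl. Math. 45 (1992), 263--300.
\bibitem{MRR} R. Monneau, J.-M. Roquejoffre, V. Roussier-Michon, Travelling graphs for the forced mean curvature motion in an arbitrary space dimension, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 217--248.
\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, Duke Math. J. 139 (2007), 555--579.
\bibitem{SZ} J. Serrin, H. Zou, Existence and non-existence for ground states of quasilinear elliptic equations, Arch. Rational Mech. Anal. 121 (1992), 101--130.
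\bibitem{Ta} M. Taniguchi, Traveling fronts of pyramidal shapes in the Allen--Cahn equations, SIAM J. Math. Anal. 39 (2007), 319--344.
\end{thebibliography}

\end{document}
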